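# Kadanoff–Baym equations for arbitrary initial states in a positive and conserving T-matrix approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The T-matrix approximation with initial binary correlations of Semkat, Kremp, and Bonitz is shown to give negative occupation numbers for some physical initial states. A necessary and sufficient condition for it to respect the Pauli principle is derived. The approximation is then extended by one additional pair amplitude. For any initial state of a finite Fermi system that commutes with the particle number, and for any coupling strength, the new Kadanoff–Baym equations (KBE) have a unique global solution, keep the correlation functions positive, and conserve particle number and total energy. If no natural orbital is exactly empty or full, the density matrix can also be made exact through any prescribed order in the interaction. The original approximation is, in general, exact through first order only.

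## I. Introduction

The early evolution of a many-particle system depends on the correlations with which it was prepared. A kinetic theory of this stage should (i) start from the true one- and two-particle density matrices, (ii) conserve particle number and total energy, (iii) keep occupation numbers between zero and one, and (iv) possess a solution for all times.

The KBE with a conserving self-energy [1] provide (ii). Initial correlations have been included in them by an extended time contour or by additional vertices [2–5]. For strong coupling, Semkat, Kremp, and Bonitz (SKB) derived T-matrix self-energies that contain a prescribed initial pair correlation [6]. Initial correlations are also available in one-time schemes [7,8]. Such truncations can, however, violate (iii) and diverge [9], and they are often stabilized by purification [8,10].

For the ladder approximation itself, positivity is known when the initial state is uncorrelated or is the approximation's own equilibrium state. We refer to Kraichnan's model Hamiltonians [11], the argument of Puig von Friesen, Verdozzi, and Almbladh [12], and the cutting rules of Ref. [13]. The recent δNEGF method [14] is a one-time scheme that keeps two-particle matrices positive by propagating their factors, at a reduced level of self-consistency. To our knowledge, no self-consistent two-time approximation has been shown to satisfy (i)–(iv) for an arbitrary initial state.

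Here we construct such an approximation. Section II expresses positivity in terms of the self-energies. In Sec. III we show that the SKB equations can violate (iii), and we extend them. Section IV proves positivity of the extended equations and determines exactly when the SKB equations have this property. Section V treats the kinetic equation, its conservation laws and its accuracy.

## II. Initial correlations and positivity in the Kadanoff–Baym equations

We consider fermions with a one-particle space $\mathfrak h$ of finite dimension $d$, and put $\hbar=1$, $t_0=0$. Pair operators act on the antisymmetric subspace $\wedge^2\mathfrak h$ of $\mathfrak h\otimes\mathfrak h$ and vanish on its complement, so exchange is included throughout. We write $x\wedge y=(x\otimes y-y\otimes x)/\sqrt2$. For a one-particle matrix $b$, the restrictions of $b\otimes b$ and $b\otimes1+1\otimes b$ to $\wedge^2\mathfrak h$ are denoted by $b^{(2)}$ and $b_{12}$. The Hamiltonian is

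$$
H=\sum_{ij}h_{ij}(t)a_i^\dagger a_j+\hat v(t),\qquad 
\hat X=\sum_{i<j,\,k<l}\langle e_i\wedge e_j,X\,e_k\wedge e_l\rangle\,a_i^\dagger a_j^\dagger a_la_k, \tag{1}
$$

with Hermitian, piecewise continuous $h$ and $v$.

The initial state $\rho$ commutes with the particle number. Its reduced density matrices $n$ and $D$ are defined by $n_{ij}=\langle a_j^\dagger a_i\rangle$ and $\operatorname{tr}XD=\langle\hat X\rangle$. The initial correlation is $c=D-n^{(2)}$. We set $n^<=n$ and $n^>=1-n$.

We drop the usual factors $\pm i$ and use

$$
g^<_{ij}(t,t')=\langle a_j^\dagger(t')a_i(t)\rangle,\qquad g^>_{ij}(t,t')=\langle a_i(t)a_j^\dagger(t')\rangle .
$$

With $A=g^<+g^>$, $u(t)=A(t,0)$ and $n(t)=g^<(t,t)$, the KBE read

$$
\begin{aligned}
[i\partial_t-h^{HF}(t)]\,g^\gtrless(t,t')={}&-i\int_0^t\Gamma(t,s)g^\gtrless(s,t')\,ds\\
&+i\int_0^{t'}\sigma^\gtrless(t,s)A(s,t')\,ds+S^\gtrless(t)u(t')^\dagger .
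\end{aligned}\tag{2}
$$

Here $h^{HF}=h+2\operatorname{tr}_2[v(1\otimes n(t))]$ and $\Gamma=\sigma^<+\sigma^>$, while $S^<=-S^>$ is the part of the self-energy that is local at the initial time. We require $g^\gtrless(0,0)=n^\gtrless$ and $g^\gtrless(t,t')^\dagger=g^\gtrless(t',t)$. The kernels $\sigma^\gtrless$ are Hermitian in the same sense.

Two-time functions are regarded as integral operators on $L^2[0,T]$, and inequalities between them are operator inequalities. An expression such as $umu^\dagger$ means the kernel $u(t)mu(t')^\dagger$. If $g^\gtrless\ge0$ and $A(t,t)=1$, then $0\le n(t)\le1$ and $\|g^\gtrless(t,t')\|\le1$.

Let us solve Eq. (2) for given $h^{HF}$, $\sigma^\gtrless$ and $S^\gtrless$. Define the retarded kernel $U$ by

$$
\partial_tU(t,s)=-ih^{HF}(t)U(t,s)-\int_s^t\Gamma(t,r)U(r,s)\,dr,\qquad U(s,s)=1 . \tag{3}
$$

The sum of the two equations (2), together with its adjoint, forces $A(t,t)=1$ and then $A=U$ for $t\ge t'$. Once $A$ is known, Eq. (2) is a linear Volterra equation that fixes first $g^\gtrless(t,0)$ and then $g^\gtrless(t,t')$. Its solution is

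$$
g^\gtrless=u\,n^\gtrless u^\dagger+U\sigma^\gtrless U^\dagger-iUS^\gtrless u^\dagger+i\,uS^{\gtrless\dagger}U^\dagger . \tag{4}
$$

It remains to check that the two functions (4) add up to $A$. For a test function $f$, the function $\psi=U^\dagger f$ obeys

$$
-\dot\psi(s)-ih^{HF}\psi(s)+\int_s^T\Gamma(s,r)\psi(r)\,dr=f(s),\qquad\psi(T)=0, \tag{5}
$$

and $\psi(0)=\int u^\dagger f\,dt$. Hence $2\operatorname{Re}\langle\psi,f\rangle=|\psi(0)|^2+\langle\psi,\Gamma\psi\rangle$. This is the required identity $U+U^\dagger=uu^\dagger+U\Gamma U^\dagger$.

Equation (4) can be written as $\langle f,g^\gtrless f\rangle=B^\gtrless(\psi(0),i\psi)$, where

$$
B^\gtrless(z,\varphi)=\langle z,n^\gtrless z\rangle+2\operatorname{Re}\langle\varphi,S^\gtrless z\rangle+\langle\varphi,\sigma^\gtrless\varphi\rangle . \tag{6}
$$

For $S^\gtrless=0$, positive self-energies therefore give positive correlation functions, as used in Ref. [12]. With initial correlations, the middle term has no definite sign and must be controlled by the other two.

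## III. Extended T-matrix approximation

We introduce the pair quantities

$$
\mathcal G^\gtrless=(g^\gtrless)^{(2)},\quad\mathcal U=u^{(2)},\quad\mathcal A=\mathcal G^>-\mathcal G^<,\quad K(t,s)=\Theta(t-s)\mathcal A(t,s),
$$

$$
\Omega=(1+iKv)^{-1},\qquad R^\gtrless=\Omega\,\mathcal G^\gtrless\Omega^\dagger,\qquad W_0=\Omega\,\mathcal U . \tag{7}
$$

The operator $v\Omega$ is the retarded T-matrix. All self-energies below have the form

$$
\begin{aligned}
\sigma^\gtrless(t,t')&=2\operatorname{tr}_2\big[v(t)\Pi^\gtrless(t,t')v(t')\,(1\otimes g^\lessgtr(t',t))\big],\\
S^<(t)&=2\operatorname{tr}_2\big[v(t)\,\Xi(t)\,(1\otimes u(t)^\dagger)\big].
\end{aligned}\tag{8}
$$

In this notation, the SKB approximation (Sec. III of Ref. [6]) is

$$
\Pi^\gtrless=R^\gtrless+W_0cW_0^\dagger,\qquad\Xi=W_0c . \tag{9}
$$

Three modes suffice to show that Eq. (9) can fail. Let a single particle occupy mode 1 or mode 2, each with probability $1/2$, and let

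$$
H=\lambda\,a_2^\dagger a_2\,(a_3^\dagger a_1+a_1^\dagger a_3).
$$

The exact state is stationary, with $n_{33}=0$. Since $D=0$ and $c=-\frac14|e_1\wedge e_2\rangle\langle e_1\wedge e_2|$, we have initially $h^{HF}_{31}=\lambda/2$, $S^<_{31}=-\lambda/4$ and $\sigma^<=0$. Equation (4) gives

$$
n_{33}(t)=\Big(\frac{\lambda^2}{8}-\frac{\lambda^2}{4}\Big)t^2+O(t^3)=-\frac{\lambda^2t^2}{8}+O(t^3). \tag{10}
$$

Thus Eq. (9) violates the Pauli principle, and it is not exact in second order. By continuity (Appendix A), negative occupations also occur for nearby states with $0<n<1$.

To remove both defects, we split the initial correlation,

$$
c=c_0+\beta\Lambda(0)\beta , \tag{11}
$$

where $c_0$, $\beta$ and $\Lambda(0)$ are Hermitian pair operators and $\beta\ge0$. The part $c_0$ is treated as in Eq. (9). The remainder is carried by a new pair amplitude $W$,

$$
W(t)=\mathcal U(t)\beta-i\int_0^t\mathcal A(t,s)v(s)W(s)\Lambda(s)\,ds, \tag{12}
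$$

$$
\dot\Lambda=\chi\,J(t)[W^\dagger vW],\qquad\chi=\min(1,\|W\|^{-2}). \tag{13}
$$

Here $J(t)$ is a real-linear map on the Hermitian pair operators. It is continuous in $t$ and antisymmetric, that is, $\operatorname{tr}(XJ[X])=0$ for all $X$. It will be fixed in Sec. V, and $J=0$ is allowed. Equation (9) is replaced by

$$
\Pi^\gtrless=R^\gtrless+W_0c_0W_0^\dagger+(W\Lambda)(W\Lambda)^\dagger,\qquad\Xi=W_0c_0+W\Lambda\beta . \tag{14}
$$

Equations (2), (8) and (11)–(14) form a closed system, which contains the SKB equations as the case $\beta=0$. The amplitude $W$ resembles the factors propagated in Ref. [14]. The new element is the matrix $\Lambda$, which has arbitrary sign and size and will drop out of the positivity condition.

## IV. Admissible initial correlations

Let $\iota_z$ be the map $y\mapsto z\otimes y$, so that $\langle x,(\operatorname{tr}_2X)z\rangle=\operatorname{tr}(\iota_x^\dagger X\iota_z)$. For one-particle matrices $m^\gtrless$, put $M^\gtrless=(m^\gtrless)^{(2)}+c_0$ and

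$$
\begin{aligned}
q_m^\gtrless(z,Z,Z')={}&\langle z,n^\gtrless z\rangle+4\operatorname{Re}\operatorname{tr}\big[(Z^\dagger c_0+Z'^\dagger\beta)\iota_z\big]\\
&+2\operatorname{tr}\big[(Z^\dagger M^\gtrless Z+Z'^\dagger Z')\,m^\lessgtr\big],
\end{aligned}\tag{15}
$$

where $Z,Z'$ are linear maps from $\mathfrak h$ to $\wedge^2\mathfrak h$. We call $(n,c_0,\beta)$ *admissible* if there are $m^\gtrless\ge0$ such that

$$
M^\gtrless\ge0,\qquad q_m^\gtrless(z,Z,Z')\ge\langle z,m^\gtrless z\rangle\quad\text{for all }z,Z,Z'. \tag{16}
$$

When the inverses exist, minimization over $Z,Z'$ turns the second condition into

$$
n^\gtrless-m^\gtrless\ge2\operatorname{tr}_2\Big[\big(c_0(M^\gtrless)^{-1}c_0+\beta^2\big)\big(1\otimes(m^\lessgtr)^{-1}\big)\Big]. \tag{17}
$$

Neither the Hamiltonian nor $\Lambda$ appears here.

We now show that, for admissible data, the inequalities

$$
g^\gtrless\ge u\,m^\gtrless u^\dagger \tag{18}
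$$

are reproduced by the self-consistency cycle. Assume that they hold for the functions from which the self-energies are computed. By Schur's product theorem, the pointwise tensor product of positive kernels is positive. Therefore $\mathcal G^\gtrless\ge\mathcal U(m^\gtrless)^{(2)}\mathcal U^\dagger$, and

$$
\Pi^\gtrless\ge W_0M^\gtrless W_0^\dagger+(W\Lambda)(W\Lambda)^\dagger\ge0 . \tag{19}
$$

Next,

$$
\langle\varphi,\sigma^\gtrless\varphi\rangle=2\iint\operatorname{tr}\big[\iota_{\varphi(t)}^\dagger v(t)\Pi^\gtrless(t,t')v(t')\iota_{\varphi(t')}\,g^\lessgtr(t',t)\big]\,dt\,dt'
$$

is the trace of a product of two positive operators. It does not increase when both are replaced by their lower bounds (18) and (19). With

$$
Z=\int W_0^\dagger v\,\iota_\varphi u\,dt,\qquad Z'=\int\Lambda W^\dagger v\,\iota_\varphi u\,dt,
$$

the resulting lower bound is the last term of Eq. (15). Equations (8) and (14) also give

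$$
\langle\varphi,S^<z\rangle=2\operatorname{tr}[(Z^\dagger c_0+Z'^\dagger\beta)\iota_z].
$$

Hence $B^<(z,\varphi)\ge q_m^<(z,Z,Z')$ and $B^>(z,\varphi)\ge q_m^>(-z,Z,Z')$. By Eq. (16), $B^\gtrless(z,\varphi)\ge\langle z,m^\gtrless z\rangle$. Since $\psi(0)=\int u^\dagger f\,dt$, the new functions (4) obey Eq. (18) with their own $u$. Appendix A shows that the iteration converges on every time interval.

It remains to find an admissible splitting (11) for a given state. Let $P$ project onto the natural orbitals with fractional occupation, and let these occupations lie in $[\delta,1-\delta]$, $\delta>0$.

For an empty orbital $x$ we have $D\iota_x=0$, so $c\iota_x=0$. For a full orbital, the same conclusion follows from the two-hole matrix $(1-n)^{(2)}+c$. Thus $c$ is supported on $\wedge^2(P\mathfrak h)$.

Take $c_0=0$ and any $\beta\ge0$ with range $\wedge^2(P\mathfrak h)$ such that

$$
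2\operatorname{tr}_2\beta^2\le\delta^2/4,\qquad\|\beta\|<1 . \tag{20}
$$

An example is $\beta=\delta P^{(2)}/(2\sqrt d)$. Equation (11) is solved by $\Lambda(0)=\beta^{-1}c\beta^{-1}$, with the inverse taken on the range.

Choose $m^\gtrless=n^\gtrless-\delta P/2\ge\delta P/2$. In the Hilbert–Schmidt norm, $\|\beta\iota_z\|_2\le\delta|Pz|/\sqrt8$, and therefore

$$
q_m^\gtrless-\langle z,m^\gtrless z\rangle\ge\frac\delta2|Pz|^2-\sqrt2\,\delta\,|Pz|\,\|Z'P\|_2+\delta\|Z'P\|_2^2\ge0 .
$$

We have obtained the following.

**Result 1.** *For admissible data and arbitrary $h$, $v$ and $J$, the extended KBE have a unique solution for all times. It satisfies $g^\gtrless\ge0$ and $0\le n(t)\le1$. Every initial state has an admissible splitting (11).*

For the SKB equations, admissibility is also necessary. In analogy with complete positivity, we allow the system to be enlarged by finitely many modes that are initially uncorrelated and either empty or full. A *run* is such an enlargement together with a choice of $h(t)$ and $v(t)$ on it. The following statement is proved in Appendix B.

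**Result 2.** *For $\beta=0$ and $c_0=c$, three conditions are equivalent:*

*(a) In every run, $0\le n(t)\le1$ as long as the solution exists.*

*(b) The data $(n,c,0)$ are admissible.*

*(c) All infima in the following recursion are nonnegative:*

$$
m_0^\gtrless=n^\gtrless,\qquad\langle z,m_{k+1}^\gtrless z\rangle=\inf_Z q_{m_k}^\gtrless(z,Z,0). \tag{21}
$$

This criterion excludes familiar states. Suppose that (b) holds, and put $r=n-m^<\ge0$. If $rz=0$, Eq. (16) forces $c\iota_z=0$. So $c$ is supported on the range of $r^{(2)}$. Moreover,

$$
D=M^<+n^{(2)}-(m^<)^{(2)}\ge r^{(2)}.
$$

Hence $D\pi=0$ implies $c\pi=0$, and then $n^{(2)}\pi=0$.

In a pure two-fermion state other than a Slater determinant, $D$ has rank one, while $n^{(2)}$ has rank at least six. Every such state therefore violates (a). This includes the ground state of the interacting, half-filled Hubbard dimer. All these states are covered by Result 1.

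## V. Non-Markovian kinetic equation

We turn to the time diagonal. Define

$$
D(t,t')=R^<(t,t')+W_0(t)c_0W_0(t')^\dagger+W(t)\Lambda(t)W(t')^\dagger . \tag{22}
$$

The pair operator $D(t)=D(t,t)$ is Hermitian. By Eq. (11), $D(0)$ is the exact initial two-particle density matrix.

From $\mathcal A=K+K^\dagger$ and Eq. (7), we find $\Pi^>-\Pi^<=\Omega K+K^\dagger\Omega^\dagger$, whose retarded part is $\Omega K$. Also,

$$
R^<-\mathcal G^<=(\Omega-1)\mathcal G^<+\Omega\mathcal G^<(\Omega^\dagger-1)=-i\Omega Kv\,\mathcal G^<+iR^<vK^\dagger .
$$

Inserting the adjoints of $W_0=\mathcal U-iKvW_0$ and of Eq. (12) into the other two terms of Eq. (22), we obtain

$$
\begin{aligned}
D(t,t')={}&\mathcal G^<(t,t')-i\int_0^t(\Pi^>-\Pi^<)(t,s)\,v(s)\,\mathcal G^<(s,t')\,ds\\
&+i\int_0^{t'}\Pi^<(t,s)\,v(s)\,\mathcal A(s,t')\,ds+\Xi(t)\,\mathcal U(t')^\dagger .
\end{aligned}\tag{23}
$$

Let $I(t,t')=[i\partial_t-h(t)]g^<(t,t')$. At $t'=t$, the integrands in Eq. (2) combine to $\sigma^>g^<-\sigma^<g^>$, and those in Eq. (23) combine to $\Pi^>v\mathcal G^<-\Pi^<v\mathcal G^>$. Equation (8) then shows that $I(t,t)=2\operatorname{tr}_2[vD(t)]$. The kinetic equation is therefore

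$$
i\dot n(t)=[h,n(t)]+2\operatorname{tr}_2[v,D(t)], \tag{24}
$$

with the gain, loss and initial-correlation terms given by Eq. (23). It conserves $\operatorname{tr}bn(t)$ whenever $[b,h]=0$ and $[b_{12},v]=0$. This includes the particle number.

For the energy we adapt the argument of Baym and Kadanoff [1], at times where $h$ and $v$ are continuous. The kernel $-i\partial_{t'}I-Ih(t')$ is Hermitian, so its trace at $t'=t$ is real. This gives

$$
\operatorname{tr}h\dot n=2\operatorname{Im}\operatorname{tr}hI(t,t)=-2\operatorname{Re}\operatorname{tr}\partial_{t'}I\big|_{t'=t}.
$$

Now differentiate Eqs. (2) and (23) with respect to $t'$, and compare $\operatorname{tr}\partial_{t'}I$ with $\operatorname{tr}v(t)\partial_{t'}D$ at $t'=t$. The upper integration limits contribute $i\operatorname{tr}\sigma^<(t,t)$ and $i\operatorname{tr}[v\Pi^<(t,t)v\mathcal A(t,t)]$, which are purely imaginary. The remaining terms agree one by one, because

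$$
2\operatorname{tr}[X(\dot g\otimes g)]=\operatorname{tr}[X(\dot g\otimes g+g\otimes\dot g)]
$$

for every pair operator $X$. The real parts are thus equal. By Eq. (22), $2\operatorname{Re}\operatorname{tr}v\,\partial_{t'}D=\operatorname{tr}v(\dot D-W\dot\Lambda W^\dagger)$. Consequently,

$$
\operatorname{tr}h\dot n+\operatorname{tr}v\dot D=\operatorname{tr}(W^\dagger vW\dot\Lambda)=0, \tag{25}
$$

where the last step uses the antisymmetry of $J$. For differentiable $h$ and $v$, the energy $E=\operatorname{tr}hn+\operatorname{tr}vD$ obeys the exact balance $\dot E=\operatorname{tr}\dot hn+\operatorname{tr}\dot vD$, and it starts from its exact value.

Both positivity and conservation hold for every antisymmetric $J$. We use this freedom to raise the accuracy. The exact evolution satisfies Eq. (24) and

$$
\dot D_{\rm ex}=-i[h_{12},D_{\rm ex}]+L_{\rho(t)}[v(t)],\qquad\operatorname{tr}(XL_\rho[Y])=-i\operatorname{tr}\rho[\hat X,\hat Y]. \tag{26}
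$$

The map $L_\rho$ is antisymmetric.

Our equations have the same structure. To see this, differentiate Eq. (22), using $R^<=\mathcal G^<\Omega^\dagger-iKvR^<$, its adjoint, and the equations for $W_0$ and $W$. By Eqs. (2) and (8), the derivative of each factor $g^\gtrless(t,s)$ or $u(t)$ is $-ih(t)$ times that factor, plus a term linear in $v(t)$. The upper integration limits also give terms linear in $v(t)$. Hence

$$
\dot D=-i[h_{12},D]+L(t)[v(t)]+\chi\,W\,J(t)[W^\dagger v(t)W]\,W^\dagger . \tag{27}
$$

The real-linear map $L(t)$ is continuous in $t$ and is determined by the evolution up to time $t$.

Equations (24), (25) and (27) imply $\operatorname{tr}(vL[v])=0$. We may replace $v$ after time $t$ by any constant Hermitian $X$ without changing $L(t)$. Taking the limit from the right gives $\operatorname{tr}(XL(t)[X])=0$. Thus $L(t)$ is antisymmetric as well.

Now let $0<n<1$, and take admissible data with invertible $\beta$ and $\|\beta\|<1$, for instance those of Eq. (20). Replace $v$ by $\gamma v$ and put

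$$
J=\sum_{j=0}^{p-2}\gamma^jJ_j .
$$

At $\gamma=0$ we have $W=\mathcal U_0\beta$, where $\mathcal U_0$ is the unitary free pair propagator. For small $\gamma$, therefore, $\chi=1$ on $[0,T]$. The equations are then polynomial Volterra equations, and their solution is smooth in $\gamma$.

The map $J_j$ enters $\dot\Lambda$, and hence the solution and $L$, only at order $\gamma^{j+1}$. The coefficient of $\gamma^j$ in the map $X\mapsto L[X]+WJ[W^\dagger XW]W^\dagger$ is thus

$$
X\mapsto\mathcal U_0\beta\,J_j[\beta\,\mathcal U_0^\dagger X\,\mathcal U_0\beta]\,\beta\,\mathcal U_0^\dagger
$$

plus an antisymmetric map fixed by $J_0,\dots,J_{j-1}$. Since $\mathcal U_0\beta$ is invertible, exactly one $J_j$ makes this coefficient equal to that of $L_{\rho(t)}$. It is antisymmetric and continuous in $t$, and it depends only on $\rho$ and on the Hamiltonian up to time $t$.

With this recursive choice, Eqs. (26) and (27) differ by $O(\gamma^p)$. They have the same initial value, so $D-D_{\rm ex}=O(\gamma^p)$. Equation (24) gains one more power of $\gamma$. For $p=1$ we have $J=0$, and $\beta$ need not be invertible.

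**Result 3.** *The extended KBE conserve particle number and satisfy the exact energy balance. If $0<n<1$, then for every $p\ge1$ the above choice of $J$ gives, uniformly on bounded time intervals,*

$$
n(t)-n_{\rm ex}(t)=O(\gamma^{p+1}),\qquad D(t)-D_{\rm ex}(t)=O(\gamma^p). \tag{28}
$$

*For $p=1$ this holds for every initial state. Conservation, positivity and global existence hold for all values of $\gamma$.*

The case $p=2$ is explicit. At $\gamma=0$, both $L(t)$ and $L_{\rho(t)}$ follow from their initial values by free propagation. So $J$ is independent of time and of the Hamiltonian,

$$
J[X]=\beta^{-1}\,\big(L_\rho-L(0)\big)[\beta^{-1}X\beta^{-1}]\,\beta^{-1}. \tag{29}
$$

Here $L_\rho$ requires the initial density matrices of up to three particles. Differentiation of Eq. (22) at $t=0$ gives

$$
iL(0)[X]=[\Sigma_{12},c]+\vartheta\otimes n+n\otimes\vartheta+NX\Pi_0-\Pi_0XN,
$$

with

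$$
\Sigma=2\operatorname{tr}_2[X(1\otimes n)],\quad\vartheta=2\operatorname{tr}_2[X,D(0)],\quad N=1-n_{12},\quad\Pi_0=n^{(2)}+c_0+\beta\Lambda(0)^2\beta .
$$

For a Gaussian state and $c_0=0$, Wick's theorem yields $L_\rho=L(0)$. Then $\Lambda\equiv0$, and the ordinary T-matrix approximation is recovered. If Eq. (17) holds strictly for $c_0=c$ and $\beta=0$, one can keep $c_0=c$ and take $\beta$ small. In that case $\Lambda(0)=0$, and the new amplitude acts only as a correction to the SKB equations.

Finally, we note the limits of these results. They concern fermions in a finite basis and the full two-time equations, without a reconstruction ansatz. The terms containing $W$ are a construction and not a partial sum of diagrams, and we have not proved that they decay. Equation (28) refers to equal-time quantities. Its constants depend on $T$ and $\beta^{-1}$, and they are not uniform as occupations approach zero or one. Positivity of $D(t)$ follows from Eq. (19) for admissible data with $\beta=0$, but it is not claimed otherwise.

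## Appendix A: Solution of the extended equations

Let $g^\gtrless$ be continuous Hermitian kernels on $[0,T]^2$, taken from a bounded set. Compute from them $u$, $h^{HF}$, $\sigma^\gtrless$ and $S^\gtrless$, and let $\tilde g^\gtrless$ be the corresponding solution (4).

The factor $\chi$ ensures $\|\dot\Lambda\|\le\|J\|\,\|v\|$. Hence $\Lambda$ is bounded, and Gronwall's inequality bounds $W$. So Eqs. (12) and (13) are solvable on all of $[0,T]$. The kernels $\Omega-1$ and $U$ solve linear Volterra equations and are bounded too.

All these operations are causal and Lipschitz continuous on bounded sets. If two inputs differ by $\Delta(\tau)$ in the supremum norm on $[0,\tau]^2$, their self-energies differ there by at most a constant times $\Delta(\tau)$. The self-energies enter Eq. (4) and the integrated form of Eq. (3) only under time integrals. The difference of the outputs therefore obeys

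$$
\tilde\Delta(\tau)\le C\int_0^\tau\Delta(s)\,ds . \tag{A1}
$$

For arbitrary data, this gives local existence and uniqueness. The same estimate with an inhomogeneous term shows that a solution on $[0,T]$ persists, and varies continuously, under small changes of $h$, $v$ and the initial data.

For admissible data, start from the constant kernels $g^\gtrless=n^\gtrless$. They satisfy Eq. (18), because Eq. (16) implies $n^\gtrless\ge m^\gtrless$. By Sec. IV, all iterates satisfy Eq. (18) and are thus bounded by one. The constant $C$ is then the same in every step, and successive differences are $O((CT)^k/k!)$. The iterates converge uniformly to a solution that obeys Eq. (18). Since $T$ is arbitrary, the solution is global.

## Appendix B: Criterion for the SKB equations

Here $\beta=0$ and $c_0=c$, and we omit $Z'$.

*(b) implies (a).* On the added modes, set $m^\gtrless=n^\gtrless$. The matrices $M^\gtrless$ and $m^\gtrless$ are then block diagonal, and the cross term in Eq. (15) involves only the original block. So Eq. (16) persists, and Result 1 applies.

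*(c) implies (b).* Finiteness of the infimum (21) implies $M_k^\gtrless\ge0$. For $m_k^\lessgtr\ne0$, this follows by taking $Z$ of rank one. For $m_k^\lessgtr=0$, the term linear in $Z$ must vanish, so $c=0$.

The choice $Z=0$ gives $m_1^\gtrless\le m_0^\gtrless$. If $m_k^\gtrless\le m_{k-1}^\gtrless$, then $q^\gtrless_{m_k}\le q^\gtrless_{m_{k-1}}$, and hence $m_{k+1}^\gtrless\le m_k^\gtrless$. The sequence thus decreases to a nonnegative limit. This limit satisfies Eq. (16), because $q^\gtrless_{m_k}(z,Z)\ge\langle z,m^\gtrless_{k+1}z\rangle$.

*(a) implies (c).* Call a Hermitian matrix $\mu$ on $\mathfrak h$ *$<$-attainable* if the following holds for some fixed enlargement and fixed $T$. There are runs with $\sup_t(\|h\|+\|v\|)\to0$, and piecewise continuous functions $\varphi_z$ linear in $z\in\mathfrak h$, such that

$$
B^<(z,\varphi_z)\to\langle z,\mu z\rangle .
$$

Define $>$-attainability in the same way. Such weak runs exist on $[0,T]$ by Appendix A. The matrices $n^\gtrless$ are attainable, with $\varphi_z=0$.

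We first show that a $<$-attainable $\mu$ can be stored in additional modes. In a given run, approximate $-i\varphi_z$ in $L^1$ by a smooth $\psi_z$, linear in $z$, with $\psi_z(0)=z$ and $\psi_z(T)=0$. Define $f_z$ by Eq. (5), and $F$ by $F(t)^\dagger z=f_z(t)$. Then $\int Fu\,dt$ is the identity on $\mathfrak h$, and $\iint Fg^<F^\dagger$ is close to $\mu$.

Add an empty copy $\mathfrak b$ of $\mathfrak h$, regard $F$ as a map into $\mathfrak b$, and add $i\epsilon(F-F^\dagger)$ to $h$. The $\mathfrak b$ rows of all self-energies vanish. By Eq. (4), so do the $\mathfrak b$ columns of $g^<(t,0)$. Integration of Eq. (2) gives

$$
u_{\mathfrak b\mathfrak h}(T)=\epsilon\int Fu\,dt\,\Big|_{\mathfrak h}\simeq\epsilon,\qquad 
g^<_{\mathfrak b\mathfrak b}(T,T)=\epsilon^2\iint Fg^<F^\dagger\simeq\epsilon^2\mu . \tag{B1}
$$

Here $\simeq$ means that, after division by the displayed power of $\epsilon$, the error can be made arbitrarily small. To achieve this, choose the run and $F$ first and $\epsilon$ last. The enlarged run is still arbitrarily weak.

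Condition (a) and Eq. (B1) imply $\mu\ge0$. In the same way, a $>$-attainable matrix can be stored in full modes and is nonnegative.

Next, suppose that $m^<$ and $m^>$ are attainable in their respective senses. Let $Z(z)=\sum_j|\pi_j(z)\rangle\langle e_j|$ be linear in $z$. We show that the quadratic form $q_m^<(z,Z(z))$ is $<$-attainable. The run is built in three steps, and the parameters of each step are fixed before those of the next.

1. Take a weak run that stores $m^<$ in $\mathfrak b$, followed by a unit interval with $h=v=0$. Let $\eta(t)$ be the indicator function of that interval. For $\pi\in\wedge^2\mathfrak h$ with copy $\pi_{\mathfrak b}\in\wedge^2\mathfrak b$, put $p_\pi=\epsilon^{-2}(\Omega^\dagger)^{-1}(\eta\,\pi_{\mathfrak b})$. Since $\Pi^<=\Omega(\mathcal G^<+\mathcal Uc\,\mathcal U^\dagger)\Omega^\dagger$ and $W_0=\Omega\mathcal U$, Eq. (B1) gives

$$
\langle p_\pi,\Pi^<p_{\pi'}\rangle\simeq\langle\pi,M^<\pi'\rangle,\qquad c\int W_0^\dagger p_\pi\,dt\simeq c\pi . \tag{B2}
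$$

2. Before this run, insert another one that uses $\mathfrak h$ and new added modes, and that stores $m^>$ in full modes $\mathfrak b'$ with amplitude $\epsilon'$. Keep the functions $p_\pi$, shifted in time and extended by zero. If the inserted run is weak enough, Eq. (B2) survives by continuous dependence. After the inserted run, the Hamiltonian does not act on $\mathfrak b'$. At all later times, therefore,

$$
u_{\mathfrak b'\mathfrak h}(t)\simeq\epsilon',\qquad g^>_{\mathfrak b'\mathfrak b'}(t,t')\simeq\epsilon'^2m^> . \tag{B3}
$$

3. Add another empty copy $\mathfrak e$ of $\mathfrak h$. Write $z_{\mathfrak e}$ and $b'_j$ for the copies of $z$ and $e_j$ in $\mathfrak e$ and $\mathfrak b'$. Let $X(t)$ map $z_{\mathfrak e}\wedge b'_j$ to $\sqrt2\,p_{\pi_j(z)}(t)$ and vanish on the orthogonal complement of these vectors. Add $\kappa(X+X^\dagger)$ to $v$, and take $\varphi_z=z_{\mathfrak e}/(\kappa\epsilon')$. Then, independently of $\kappa$,

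$$
v(t)\iota_{\varphi_z}=\epsilon'^{-1}\sum_j|p_{\pi_j(z)}(t)\rangle\langle b'_j| .
$$

As $\kappa\to0$, the solution tends to that of step 2. Equations (8), (B2) and (B3) then yield

$$
\langle\varphi_z,\sigma^<\varphi_z\rangle\simeq2\sum_{jl}\langle\pi_j,M^<\pi_l\rangle\,m^>_{lj}=2\operatorname{tr}(Z^\dagger M^<Z\,m^>),
$$

$$
\langle\varphi_z,S^<z\rangle\simeq2\sum_j\langle\pi_j,c\,\iota_ze_j\rangle=2\operatorname{tr}(Z^\dagger c\,\iota_z).
$$

Thus $B^<(z,\varphi_z)\simeq q_m^<(z,Z(z))$. The enlargement and the duration do not depend on the required accuracy, and the whole run is arbitrarily weak. This proves attainability. The proof for $q_m^>$ follows by exchanging $<$ with $>$ and empty with full, and reversing the sign of $\varphi_z$.

Under (a), it follows that $q_m^\gtrless(z,Z)\ge0$ for all $Z$ and all $z\ne0$, and by continuity also for $z=0$. A nonnegative Hermitian form in $(z,Z)$ attains its minimum over $Z$ at a point that depends linearly on $z$. Hence, if $m_k^\gtrless$ are attainable, so are $m_{k+1}^\gtrless$. By induction, all matrices in Eq. (21) are attainable and therefore nonnegative, which is (c).
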